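\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{mtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\interior}{int}
\newcommand{\eps}{\varepsilon}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Ess}{E^{\mathrm{ss}}}
\newcommand{\Ec}{E^{\mathrm{c}}}
\newcommand{\Ecs}{E^{\mathrm{cs}}}
\newcommand{\Euu}{E^{\mathrm{uu}}}
\newcommand{\Fss}{\mathcal{F}^{\mathrm{ss}}}
\newcommand{\Fuu}{\mathcal{F}^{\mathrm{uu}}}
\newcommand{\chic}{\chi^{\mathrm{c}}}
\newcommand{\htop}{h_{\mathrm{top}}}

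\begin{document}

\title[Approximation of nonhyperbolic measures by basic sets]{Approximation of nonhyperbolic measures\\ by basic sets:\\ an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a partially hyperbolic $C^1$-diffeomorphism with one-dimensional center, minimal strong foliations, and blender-horseshoes of both types. D\'iaz, Gelfert, and Santiago, and independently Yang and Zhang, showed that its nonhyperbolic ergodic measures are limits, in the weak$\ast$ topology and in entropy, of basic sets of either index. We give a short proof of this theorem. Orbit segments are joined by pseudo-orbits that jump only inside strong unstable leaves, and the geometry reduces to one first-order Taylor expansion. The proof needs no fake foliations, plaque families, or central strips, and no shadowing theorem beyond the classical one for hyperbolic sets.
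\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f$ be a $C^1$-diffeomorphism of a closed manifold $M$. We are concerned with the following three hypotheses.
\begin{itemize}
\item[(H1)] The map $f$ has a dominated splitting $TM=\Ess\oplus\Ec\oplus\Euu$ into nontrivial bundles, with $\Ess$ uniformly contracted, $\Euu$ uniformly expanded, and $\dim\Ec=1$.
\item[(H2)] All leaves of the strong foliations $\Fss$ and $\Fuu$ are dense, that is, both foliations are \emph{minimal}.
\item[(H3)] Some positive iterate of $f$ has a stable blender-horseshoe, and some positive iterate has an unstable one.
\end{itemize}
They hold for every map in the class $\mathbf{MB}^1(M)$ of D\'iaz, Gelfert, and Santiago \cite{DGS}, a $C^1$-open set of transitive nonhyperbolic diffeomorphisms. What we use about blender-horseshoes is listed in Section~\ref{ss:blender}.

The \emph{central exponent} of an invariant probability measure $\mu$ is
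\[
 \chic(\mu)=\int\varphi\,d\mu,\qquad\text{where}\quad \varphi(x)=\log\|Df|_{\Ec_x}\|.
\]
The function $\varphi$ is continuous. An ergodic measure is \emph{nonhyperbolic} if its central exponent vanishes. We write $h(\mu)$ for the entropy of $\mu$. By a \emph{basic set} we mean a hyperbolic set that is transitive and locally maximal. A hyperbolic set is \emph{central contracting} or \emph{central expanding} according to whether $\Ec$ lies in its stable or in its unstable bundle. We metrize the weak$\ast$ topology on all Borel probability measures by
\[
 D(\nu,\mu)=\sum_{j\ge1}\frac{2^{-j}}{2\|\psi_j\|_\infty}\Big|\int\psi_j\,d\nu-\int\psi_j\,d\mu\Big|,
\]
where $(\psi_j)$ is a dense sequence of nonzero continuous functions. Observe that $D\le1$ and that $D$ is jointly convex.

The purpose of this paper is to give a short proof of the main theorem of \cite{DGS}.

\begin{mtheorem}[Approximation by basic sets]\label{t:main}
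Assume that $f$ satisfies \textup{(H1)--(H3)}, let $\mu$ be a nonhyperbolic ergodic measure, and let $\delta,\gamma>0$. Then there are a central contracting basic set $\Gamma^-$ and a central expanding basic set $\Gamma^+$ such that
\[
 |\htop(f,\Gamma^\pm)-h(\mu)|<\gamma
\]
and $D(\nu,\mu)<\delta$ for each invariant probability measure $\nu$ on $\Gamma^\pm$. Moreover, $\Gamma^\pm$ carries an ergodic measure $\nu^\pm$ with $|h(\nu^\pm)-h(\mu)|<\gamma$ and
\[
 -\delta<\chic(\nu^-)<0<\chic(\nu^+)<\delta .
\]
\end{mtheorem}

\begin{remark}[Hypotheses that are used]
To obtain $\Gamma^-$ we need the minimality of $\Fuu$ and the SH property of Pujals and Sambarino \cite{PS} for $\Fss$; see Theorem~\ref{t:general}. The stable blender-horseshoe and the minimality of $\Fss$ serve only to verify that property. In particular, we also recover the one-blender statement \cite[Theorem 5.1]{DGS}.
\end{remark}

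\subsection{Earlier proofs}

For hyperbolic measures, approximation by horseshoes goes back to Katok \cite{Kat}; see \cite{Gel} for the $C^1$ dominated case. Nonhyperbolic measures were treated by D\'iaz, Gelfert, and Rams \cite{DGR} for step skew-products. For diffeomorphisms, Bonatti and Zhang \cite{BZ} obtained approximation by periodic measures.

The proof of Theorem~\ref{t:main} in \cite{DGS} builds Markov rectangles. It relies on the fake foliations of \cite{BW}, on distortion estimates along them, and on a quantitative covering property for strips in the blender-horseshoe. The independent proof by Yang and Zhang \cite{YZ} also follows center-unstable strips through the blender and estimates their widths. It then closes up orbits with the shadowing lemma of Liao and Gan \cite{Gan}, and it assembles the periodic orbits into a horseshoe with the help of the Pliss lemma and plaque families. Zhang \cite{Zha} later replaced the blender and one of the minimality assumptions by a mostly expanding condition. His argument also uses the Liao--Gan lemma, the Pliss lemma, plaque families, and the horseshoe construction of \cite{YZ}.

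None of these tools is used below, and neither is Katok's horseshoe theorem. Apart from standard facts on strong foliations, adapted metrics, and the definition of a blender-horseshoe, we quote only Birkhoff's theorem, Katok's entropy formula, the variational principle, and the expansivity and shadowing of uniformly hyperbolic sets.

\subsection{Idea of the proof}

We describe the construction of $\Gamma^-$. Take a long orbit segment that is typical for $\mu$. After a small displacement along $\Fss$, its past lies in the stable blender-horseshoe. Adding a comparatively short piece of this past gives a segment along which the central direction is contracted from the start. The stay in the blender comes \emph{before} the neutral part of the orbit, so there is no central width to be recovered afterwards.

Next, suppose that a point is close to such a segment and may slide a little along its strong unstable leaf at each step. Sliding removes the unstable component of the error, and what remains grows at most at the central rate. So the point can follow the whole segment. By minimality of $\Fuu$, one more slide and a bounded wait bring it to the start of any other such segment. A pseudo-orbit with jumps in $\Fuu$ is traced by a true orbit, simply because $f$ expands the leaves.

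This yields a uniformly hyperbolic set with enough entropy whose measures are all close to $\mu$. We ask nothing about its local structure. Transitivity, local maximality, and the upper bound on the entropy are arranged afterwards, within the classical theory.

Several ingredients are borrowed. Paying for hyperbolicity with a small fraction of time in a hyperbolic region is the strategy of \cite{DGR,BZ,DGS,YZ}, and the skeletons of Section~\ref{s:skeleton} are those of \cite{DGR,DGS}. The specification property in Proposition~\ref{p:glue} is, in substance, due to Climenhaga and Thompson \cite[Section 9]{CT}, who prove it with manifolds tangent to a center-stable cone field. Section~\ref{s:basic} is classical and follows ideas of Katok \cite{Kat} and Anosov \cite{Ano}. Our contribution is the sliding argument and the reduction of Theorem~\ref{t:main} to these ingredients.

\subsection*{Organization of the paper}
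Section~\ref{s:blender} derives the SH property, and Section~\ref{s:skeleton} selects typical orbit segments. Section~\ref{s:slide} contains the sliding argument. Section~\ref{s:basic} deals with uniformly hyperbolic sets. Theorem~\ref{t:main} is proved in Section~\ref{s:proof}.

\section{Strong foliations and blender-horseshoes}\label{s:blender}

\subsection{Strong foliations}

Assume (H1). By \cite{Gou} there are a Riemannian metric and $\theta\in(0,1)$ such that
\[
 \|Df|_{\Ess_x}\|\le\theta,\qquad \|Df^{-1}|_{\Euu_x}\|\le\theta,\qquad \|Df|_{\Ess_x}\|\le\|Df|_{\Ec_x}\|
\]
for all $x$. We keep the norms on the three bundles and declare the bundles orthogonal. The resulting metric is only continuous, which is enough for us. Theorem~\ref{t:main} does not depend on the metric. With $\Ecs=\Ess\oplus\Ec$ we now have
\begin{equation}\label{e:cs}
 \|Df|_{\Ecs_x}\|=e^{\varphi(x)}.
\end{equation}
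We write $S_n\varphi=\sum_{j=0}^{n-1}\varphi\circ f^j$, so that $\|Df^n|_{\Ec_x}\|=e^{S_n\varphi(x)}$.

The strong foliations are invariant and continuous, and their leaves are $C^1$ and tangent to $\Ess$ and $\Euu$ \cite{HPS}. Let $\Fss(x,r)$ and $\Fuu(x,r)$ be the closed balls of radius $r$ in the leaves through $x$. Leaf distances are contracted by the factor $\theta$, under $f$ for $\Fss$ and under $f^{-1}$ for $\Fuu$.

\begin{remark}[Uniform density]\label{r:dense}
Suppose that $\Fuu$ is minimal and $V$ is open and nonempty. The points whose leaf meets $V$ at leaf distance less than $R$ form an open set, and these sets increase to $M$ as $R\to\infty$. By compactness, one $R$ works for all points. Hence, given $r,\eta>0$, for all large $t$ every set $f^t(\Fuu(x,r))$, $x\in M$, is $\eta$-dense. The same holds for $f^{-t}(\Fss(x,r))$ if $\Fss$ is minimal.
\end{remark}

\subsection{Blender-horseshoes and the SH property}\label{ss:blender}

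The following is a form of the ``some hyperbolicity'' condition of \cite{PS}.

\begin{definition}[SH property]
The foliation $\Fss$ has the \emph{SH property} if there is $\lambda>0$ such that for every $r>0$ there is $C\ge0$ for which each disk $\Fss(x,r)$, $x\in M$, contains a point $z$ with
\begin{equation}\label{e:SH}
 S_j\varphi(f^{-\ell}(z))\le C-\lambda j\qquad\text{for all }0\le j\le\ell .
\end{equation}
\end{definition}

Blender-horseshoes are defined in \cite[Section 3.2]{BD}; see \cite[Section 2.1]{DGS} for the definition in the present setting. A stable blender-horseshoe for $f^p$ is an unstable one for $g=f^{-p}$, whose strong unstable foliation is $\Fss$. It comes with a compact set $A$, the union of its two Markov rectangles, and with a family $\cD$ of compact disks, those lying \emph{in between} the local stable manifolds of its two fixed points. We use only these features of the definition.
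\begin{itemize}
\item[(B1)] For some continuous norm and some $\sigma>1$, the map $Dg$ expands $\Ec$ by at least $\sigma$ at every point of $A$.
\item[(B2)] If $\Delta\in\cD$, then $g(\Delta\cap A)$ contains a member of $\cD$.
\item[(B3)] There are $R>0$ and a nonempty open set $V$ such that $\Fss(x,R)$ contains a member of $\cD$ for every $x\in V$.
\end{itemize}
Here (B1) is the expansion of the unstable cone field and (B2) is the superposition condition. Property (B3) holds because the horseshoe has local strong leaves that are in between, local strong leaves vary continuously, and being in between is an open condition.

\begin{lemma}\label{l:SH}
If $\Fss$ is minimal and some $f^p$, $p\ge1$, has a stable blender-horseshoe, then $\Fss$ has the SH property.
\end{lemma}

\begin{proof}
Given $r>0$, Remark~\ref{r:dense} provides $t$ such that $\theta^tR\le r/2$ and $f^{-t}(\Fss(x,r/2))$ meets $V$ for every $x$. By (B3), the set $f^{-t}(\Fss(x,r))$ contains some $\Delta_0\in\cD$. By (B2), there are $\Delta_k\in\cD$ with $\Delta_{k+1}\subset g(\Delta_k\cap A)$. The compact sets $g^{-k}(\Delta_k)$ are nested, and a point $z'$ in their intersection satisfies $g^k(z')\in A$ for all $k\ge0$.

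Let $z=f^t(z')\in\Fss(x,r)$ and $\lambda=p^{-1}\log\sigma$. Apart from at most $t+2p$ iterates, any segment of the backward orbit of $z$ consists of blocks of length $p$ to which (B1) applies. This gives \eqref{e:SH}, with a constant $C$ that accounts for the remaining iterates and the change of norm, and does not depend on $x$.
\end{proof}

\section{Approximation of ergodic measures}\label{s:skeleton}

Let $\cE_m(x)$ be the average of the Dirac masses at $x,f(x),\dots,f^{m-1}(x)$. Put $d_m(x,y)=\max_{0\le j<m}d(f^j(x),f^j(y))$. A set is \emph{$(m,r)$-separated} if its distinct points are at $d_m$-distance greater than $r$. Katok's entropy formula \cite[Theorem 1.1]{Kat} states that, for $\mu$ ergodic,
\[
 h(\mu)=\lim_{r\to0}\liminf_{m\to\infty}\frac1m\log Q(m,r),
\]
where $Q(m,r)$ is the least number of $d_m$-balls of radius $r$ whose union has measure at least $1/2$.

\begin{lemma}[Skeletons]\label{l:skeleton}
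Let $\mu$ be ergodic with $\chic(\mu)\le0$ and let $\eps>0$. There is $C_1\ge0$ such that, for every sufficiently small $r>0$ and then every sufficiently large $m$, there is an $(m,5r)$-separated set $\fX$ with $\card\fX\ge e^{m(h(\mu)-\eps)}$ whose points satisfy
\begin{equation}\label{e:typical}
 D(\cE_m(x),\mu)\le\eps\qquad\text{and}\qquad S_j\varphi(x)\le C_1+\eps j\quad\text{for all }j\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
By Birkhoff's theorem, if $C_1$ is large, then the set $G$ of points satisfying \eqref{e:typical} for all $m\ge C_1$ has measure greater than $1/2$. Let $\fX$ be a maximal $(m,5r)$-separated subset of $G$. The $d_m$-balls of radius $6r$ about its points cover $G$, so $\card\fX\ge Q(m,6r)$. Now apply the entropy formula.
\end{proof}

\section{Sliding along strong unstable leaves}\label{s:slide}

The next lemma is the only local estimate in the paper.

\begin{lemma}[Sliding]\label{l:slide}
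For all $\eps,\rho>0$ there is $\eta>0$ such that, whenever $d(a,b)\le\eta$, there is $b'\in\Fuu(f(b),\rho)$ with
\[
 d(f(a),b')\le e^{\varphi(a)+\eps}\,d(a,b).
\]
\end{lemma}

\begin{proof}
Let $t=d(a,b)$. We compute in charts about $b$ and $f(b)$ taken from a fixed finite atlas. By compactness, all error terms below are uniform in $a$ and $b$ as $t\to0$. Write $a-b=v+u$ with $v\in\Ecs_b$ and $u\in\Euu_b$. By orthogonality, $\|v\|$ and $\|u\|$ are at most $t+o(t)$. Since $f$ is $C^1$,
\[
 f(a)=f(b)+Df_b(u)+Df_b(v)+o(t).
\]
The leaves of $\Fuu$ are tangent to a continuous bundle. So, near $f(b)$, the leaf of $f(b)$ is a graph over $\Euu_{f(b)}$ whose slope tends uniformly to zero at the origin. It therefore contains a point
\[
 b'=f(b)+Df_b(u)+o(t)
\]
at leaf distance $O(t)$ from $f(b)$. Subtracting, and using \eqref{e:cs} and the uniform continuity of $\varphi$, we get
\[
 d(f(a),b')\le\|Df_b(v)\|+o(t)\le e^{\varphi(a)}t+o(t).
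\]
This proves the lemma for small $t$.
\end{proof}

Call $(b_i)_{i\ge0}$ a \emph{$\rho$-chain} if $b_{i+1}\in\Fuu(f(b_i),\rho)$ for every $i$. Chains are traced in the same way as pseudo-orbits of an expanding map.

\begin{lemma}[Tracing]\label{l:trace}
For every $\rho$-chain there is $w\in M$ such that $d(f^i(w),b_i)\le\rho/(1-\theta)$ for all $i\ge0$.
\end{lemma}

\begin{proof}
For $l\ge i$, the points $f^{i-l}(b_l)$ and $f^{i-l-1}(b_{l+1})$ are at distance at most $\theta^{l+1-i}\rho$. Taking $i=0$ shows that $w=\lim_{l\to\infty}f^{-l}(b_l)$ exists. Summing over $l\ge i$ gives the estimate.
\end{proof}

We say that a point $y$ is \emph{$(C,\eps)$-contracting up to time $n$} if
\[
 S_j\varphi(y)\le C-\eps j\qquad\text{for all }0\le j\le n .
\]

\begin{proposition}[Concatenation]\label{p:glue}
Assume that $\Fuu$ is minimal. For all $C\ge0$ and $\eps,r>0$ there is $T\ge1$ with the following property. If $n\ge1$ and the points $y_k$, $k\in\bZ$, are $(C,\eps)$-contracting up to time $n$, then there is $w\in M$ such that
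\[
 d_n\big(f^{k(n+T)}(w),y_k\big)\le r\qquad\text{for all }k\in\bZ .
\]
\end{proposition}

\begin{proof}
Let $\rho=(1-\theta)r/2$, and let $\eta\le r/2$ be given by Lemma~\ref{l:slide}. By Remark~\ref{r:dense}, choose $T\ge1$ so that $f^{T-1}(\Fuu(x,\rho))$ is $e^{-C}\eta$-dense for every $x$. Put $N=n+T$.

We construct a $\rho$-chain starting at $b_0=y_0$. Suppose that it is defined up to time $kN$ and that $d(y_k,b_{kN})\le e^{-C}\eta$. Applying Lemma~\ref{l:slide} successively along the orbit of $y_k$, we extend it so that
\[
 d(f^j(y_k),b_{kN+j})\le e^{S_j\varphi(y_k)+\eps j}\,e^{-C}\eta\le\eta\qquad\text{for }0\le j\le n .
\]
At each step, the second inequality permits the next application of the lemma. Now choose $b\in\Fuu(f(b_{kN+n}),\rho)$ with $d(y_{k+1},f^{T-1}(b))\le e^{-C}\eta$, and append $b,f(b),\dots,f^{T-1}(b)$ to the chain. The last of these points is $b_{(k+1)N}$, so the induction continues.

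Lemma~\ref{l:trace} gives an orbit within $r/2$ of the chain, and hence the required inequality for all $k\ge0$. Starting from $y_{-q}$ instead, we get a point $w_q$ that satisfies it for all $k\ge-q$. Any accumulation point of $(w_q)$ satisfies it for all $k\in\bZ$.
\end{proof}

\section{Basic sets near a hyperbolic set}\label{s:basic}

This section concerns uniform hyperbolicity only. We use two textbook facts about a hyperbolic set $K$ \cite[Sections 6.4 and 18.1]{KH}. First, the maximal invariant set in a small compact neighborhood of $K$ is hyperbolic, and $f$ is expansive on it. Second, for each $\tau>0$ there is $\eta>0$ such that every bi-infinite $\eta$-pseudo-orbit in $K$ is $\tau$-shadowed by an orbit in $M$. The following consequence is well known. We include a proof because local maximality requires some care.

\begin{proposition}\label{p:basic}
Let $K$ be a nonempty hyperbolic set and $U$ a neighborhood of $K$. If $h\ge0$, $\gamma>0$, and $\htop(f,K)>h-\gamma$, then $U$ contains a basic set $\Gamma$ with $|\htop(f,\Gamma)-h|<\gamma$.
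\end{proposition}

\begin{proof}
Shrinking $U$, we assume that it is compact, that its maximal invariant set is hyperbolic, and that two orbits in $U$ which are $\xi$-close at all times coincide, for some $\xi>0$. By the variational principle, we may replace $K$ by the support of an ergodic measure with entropy greater than $h-\gamma$. Thus $K$ is transitive.

\smallskip\noindent\emph{Step 1: a totally disconnected set with the right entropy.}
Fix $c$ with $h-\gamma<c<\htop(f,K)$. Take $\tau<\xi/2$ so small that the closed $\tau$-neighborhood of $K$ lies in $\interior U$ and, for arbitrarily large $n$, there is an $(n,3\tau)$-separated subset of $K$ with at least $e^{cn}$ points. Let $\eta$ be a shadowing constant for $\tau$, and fix $o\in K$.

By transitivity and compactness, there is $T$ such that every point of $K$ can be joined to $o$, in both directions, by $\eta$-pseudo-orbits in $K$ having between $1$ and $T$ steps. So each separated segment of length $n$ extends to an $\eta$-pseudo-orbit from $o$ to $o$. Sort these loops by the lengths of their two connecting pieces. We obtain $k\ge e^{cn}/T^2$ loops of a common length $N\in[n,n+2T]$, any two of which are more than $3\tau$ apart at some time. For large $n$ we have $\frac1N\log k>h-\gamma$. Discarding loops one at a time lowers $\frac1N\log k$ to $0$ in steps of at most $\frac1N\log2<\gamma$. We may therefore assume that $|\frac1N\log k-h|<\gamma$.

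Every bi-infinite concatenation of the loops is $\tau$-shadowed by a unique orbit. This defines a map $\{1,\dots,k\}^{\bZ}\to M$, which is continuous by uniqueness and injective by separation. It conjugates the full shift to $f^N$ on its image $\Lambda$. Hence
\[
 \Gamma_0=\Lambda\cup f(\Lambda)\cup\dots\cup f^{N-1}(\Lambda)\subset\interior U
\]
is a transitive hyperbolic set with entropy $\frac1N\log k$. As a finite union of compact zero-dimensional sets, it is zero-dimensional.

\smallskip\noindent\emph{Step 2: local maximality} (compare \cite{Ano}).
Choose pairwise disjoint compact sets $V_1,\dots,V_q\subset U$ of diameter less than $\xi$ whose interiors cover $\Gamma_0$. By expansivity, the itinerary map $\iota$ conjugates $f$ on the maximal invariant set of $\bigcup_iV_i$ to a subshift. Let $\cL_s$ be the set of words of length $2s+1$ that occur in $\iota(\Gamma_0)$. Let $\Sigma_s$ be the subshift of finite type formed by the sequences whose words of that length all belong to $\cL_s$. It is transitive because $\Gamma_0$ is, and
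\[
 \htop(f,\Gamma_0)\le\htop(\Sigma_s)\le\frac{\log\card\cL_s}{2s+1}\xrightarrow[s\to\infty]{}\htop(f,\Gamma_0).
\]

Given $\omega\in\Sigma_s$, choose for each $j\in\bZ$ a point $x_j\in\Gamma_0$ whose itinerary on $[-s,s]$ is $\omega_{j-s}\dots\omega_{j+s}$. The itineraries of $f(x_j)$ and $x_{j+1}$ agree on $[-s,s-1]$. As $\iota^{-1}$ is uniformly continuous, $(x_j)$ is an arbitrarily fine pseudo-orbit in $\Gamma_0$ when $s$ is large, uniformly in $\omega$. It is then shadowed by an orbit whose $j$th point lies in $\interior V_{\omega_j}$ for every $j$. Consequently, for large $s$, the set $\Gamma=\iota^{-1}(\Sigma_s)$ is conjugate to $\Sigma_s$, and it is the maximal invariant set in the open set
\[
 \bigcup_{a_{-s}\dots a_s\in\cL_s}\ \bigcap_{|j|\le s}f^{-j}(\interior V_{a_j}).
\]
So $\Gamma\subset U$ is basic, and its entropy is within $\gamma$ of $h$ if $s$ is large.
\end{proof}

\section{Construction of the basic sets: Proof of Theorem~\ref{t:main}}\label{s:proof}

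We prove the following statement and deduce Theorem~\ref{t:main} from it in Section~\ref{ss:end}.

\begin{theorem}\label{t:general}
Assume that $f$ satisfies \textup{(H1)}, that $\Fuu$ is minimal, and that $\Fss$ has the SH property. Let $\mu$ be ergodic with $\chic(\mu)\le0$, and let $\delta,\gamma>0$. Then there is a central contracting basic set $\Gamma$ such that $|\htop(f,\Gamma)-h(\mu)|<\gamma$ and $D(\nu,\mu)<\delta$ for each invariant probability measure $\nu$ on $\Gamma$.
\end{theorem}

\subsection{Choice of quantifiers}

Let $h=h(\mu)$ and let $\lambda$ be the rate in the SH property. Fix $\eps>0$ so small that $\kappa=4\eps/\lambda$ satisfies
\[
 \kappa<1,\qquad 2\eps+\kappa<\delta,\qquad (1-\kappa)(h-\eps)>h-\gamma .
\]
Let $C_1$ be given by Lemma~\ref{l:skeleton}. Fix $r>0$ small enough for that lemma and such that
\begin{equation}\label{e:r}
 d(a,b)\le2r\quad\Longrightarrow\quad|\varphi(a)-\varphi(b)|\le\eps\ \text{ and }\ D(\cE_1(a),\cE_1(b))\le\eps .
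\end{equation}
Let $C_2$ be the constant in \eqref{e:SH} for this $r$, and put $C=C_1+C_2$. Let $T$ be given by Proposition~\ref{p:glue} for $C$, $2\eps$, and $r$.

For an integer $n$, put
\[
 \ell=\lceil\kappa n\rceil,\qquad m=n-\ell,\qquad N=n+T .
\]
Since $m/N\to1-\kappa$ as $n\to\infty$, we can fix $n$ so large that Lemma~\ref{l:skeleton} provides a skeleton $\fX$ for $m$ and
\begin{equation}\label{e:n}
 C-\eps n+T\|\varphi\|_\infty\le-1,\qquad
 \delta':=2\eps+1-\frac mN<\delta,\qquad
 \frac mN(h-\eps)>h-\gamma .
\end{equation}

\subsection{From skeletons to contracting segments}

For $x\in\fX$, take $z_x\in\Fss(x,r)$ satisfying \eqref{e:SH} and let
\[
 y_x=f^{-\ell}(z_x).
\]
The forward orbit of $z_x$ stays within $r$ of that of $x$. By \eqref{e:typical} and \eqref{e:r}, we have $S_j\varphi(z_x)\le C_1+2\eps j$ for all $j\ge0$.

Let $0\le j\le n$ and $i=\min\{j,\ell\}$. Then $\lambda i\ge4\eps j$, because $\lambda\ge4\eps$ and $\lambda\ell\ge4\eps n$. Therefore
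\begin{equation}\label{e:contr}
 S_j\varphi(y_x)=S_i\varphi(y_x)+S_{j-i}\varphi(z_x)\le(C_2-\lambda i)+(C_1+2\eps j)\le C-2\eps j .
\end{equation}
Thus $y_x$ is $(C,2\eps)$-contracting up to time $n$.

\subsection{An invariant set with enough entropy}

Consider the compact sets
\[
 B_x=\{w\colon d_n(w,y_x)\le r\},\qquad B=\bigcup_{x\in\fX}B_x,\qquad X=\bigcap_{k\in\bZ}f^{-kN}(B),
\]
and the compact invariant set $K=X\cup f(X)\cup\dots\cup f^{N-1}(X)$. Every $w\in B_x$ satisfies
\begin{equation}\label{e:close}
 d_m(f^\ell(w),x)\le2r .
\end{equation}
As $\fX$ is $(m,5r)$-separated, the sets $B_x$ are pairwise disjoint. Hence the itinerary under $f^N$ defines a continuous map $X\to\fX^{\bZ}$, which is onto by \eqref{e:contr} and Proposition~\ref{p:glue}. So the full shift is a factor of $f^N|_X$, and \eqref{e:n} gives
\begin{equation}\label{e:entropy}
 \htop(f,K)\ge\frac1N\log\card\fX\ge\frac mN(h-\eps)>h-\gamma .
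\end{equation}

\subsection{Hyperbolicity and Birkhoff averages}

Let $w\in B_x$. By \eqref{e:r}, \eqref{e:contr}, and \eqref{e:n},
\[
 S_N\varphi(w)\le S_n\varphi(y_x)+\eps n+T\|\varphi\|_\infty\le-1 .
\]
By \eqref{e:typical}, \eqref{e:r}, and \eqref{e:close}, we have $D(\cE_m(f^\ell(w)),\mu)\le2\eps$. These $m$ iterates have weight $m/N$ in $\cE_N(w)$, so $D(\cE_N(w),\mu)\le\delta'$ by convexity.

An orbit segment of length $J$ in $K$ splits into blocks of length $N$ that start in $B$ and at most $2N$ further points. Hence, for every $w\in K$,
\[
 S_J\varphi(w)\le2-\frac JN+2N\|\varphi\|_\infty,\qquad D(\cE_J(w),\mu)\le\delta'+\frac{2N}J .
\]
Fix $J$ so large that the first bound is negative and the second is less than $\delta$. By continuity, there is a compact neighborhood $U$ of $K$ such that
\[
 S_J\varphi(w)<0\quad\text{and}\quad D(\cE_J(w),\mu)<\delta\qquad\text{for all }w\in U .
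\]
By the first inequality, every compact invariant subset of $U$, including $K$, is hyperbolic and central contracting. By the second inequality and convexity, every invariant probability measure $\nu$ supported in $U$ satisfies $D(\nu,\mu)<\delta$, because $\nu=\int\cE_J(w)\,d\nu(w)$.

In view of \eqref{e:entropy}, Proposition~\ref{p:basic} gives a basic set $\Gamma\subset U$ with $|\htop(f,\Gamma)-h|<\gamma$. This proves Theorem~\ref{t:general}.\qed

\subsection{End of the proof of Theorem~\ref{t:main}}\label{ss:end}

Since $\varphi$ is continuous and $\chic(\mu)=0$, we can choose $\delta_0\in(0,\delta)$ such that $D(\nu,\mu)<\delta_0$ implies $|\chic(\nu)|<\delta$. By Lemma~\ref{l:SH}, Theorem~\ref{t:general} applies to $f$ with $\delta_0$ and $\gamma$, and it gives $\Gamma^-$.

The map $f^{-1}$ also satisfies (H1)--(H3), with the two foliations and the two types of blender-horseshoes exchanged. It has the same invariant measures, entropies, and basic sets as $f$, and opposite central exponents. The same argument applied to $f^{-1}$ therefore gives $\Gamma^+$.

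Finally, the variational principle provides ergodic measures $\nu^\pm$ on $\Gamma^\pm$ with $|h(\nu^\pm)-h(\mu)|<\gamma$. Their central exponents have the stated signs by the hyperbolicity of $\Gamma^\pm$, and have absolute value less than $\delta$ by the choice of $\delta_0$.\qed

\end{document}
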